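\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calH}{{\mathcal H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Perturbations of $\beta$-ensembles by polynomial division]{Rank one non-Hermitian perturbations of $\beta$-ensembles by polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kozhan's formulas for the joint eigenvalue density of rank one non-Hermitian perturbations of the Gaussian and Laguerre $\beta$-ensembles. It covers all $\beta>0$ and all matrix sizes, and it yields the supports and the normalization constants. The argument iterates one division with remainder and makes no use of spectral measures.
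\end{abstract}

\maketitle

\section{Introduction}

The resonances of a chaotic quantum system with one open channel are commonly described by the eigenvalues of
\begin{equation}\label{eff}
H_{eff}=H+i\Gamma,
\end{equation}
where $H$ is a Hermitian random matrix and $\Gamma\ge 0$ is an independent matrix of rank one. For Gaussian $H$ with $\beta=1$ or $2$, their joint density goes back to Ullah~\cite{Ull}, Sokolov--Zelevinsky~\cite{SZ}, St\"ockmann--\v{S}eba~\cite{SS} and Fyodorov--Khoruzhenko~\cite{FK}; see also the review~\cite{For}. Kozhan~\cite[Thms~2 and~3]{Koz} found it for the Gaussian and Laguerre ensembles with any $\beta>0$. We reprove these results in full as Theorems~\ref{thmG} and~\ref{thmL} below.

The proof in~\cite{Koz} passes through the spectral measure of the unperturbed tridiagonal matrix. It requires the Dumitriu--Edelman law of that measure~\cite{DE}, an extension of this law to singular Laguerre matrices, and the inverse spectral theorem of Arlinski{\u\i}--Tsekanovski{\u\i}~\cite{AT}. It then computes the Jacobian from the spectral measure to the perturbed eigenvalues, with a second and longer computation in the singular case. Kozhan--Tyaglov~\cite{KT} have since simplified the description of the attainable configurations. For the density at general $\beta$ we know of no other route, and the later work on related models~\cite{AK21,AK23} takes the same one.

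None of these ingredients is needed here. Dividing the real part of the characteristic polynomial by its imaginary part removes one row and column of the matrix. This step has a monomial Jacobian, and it changes $\prod_{j,k}|z_j-\bar z_k|$ by a monomial (Lemma~\ref{lmStep}). Iteration gives a single identity between the matrix entries and the eigenvalues $z_j$ (Proposition~\ref{prMain}), and all three densities follow from it by substitution. We use only calculus, linear algebra, and the continuity of the zeros of a polynomial.

The closest earlier argument is the treatment of truncated unitary matrices by Killip--Kozhan~\cite[Sect.~6]{KK}, which goes from Verblunsky coefficients to zeros through the coefficients of orthogonal polynomials. Ours is its analogue for the half-plane. The division step is Routh's algorithm in the continued fraction form of Wall~\cite{Wall} and Frank~\cite{Fra}, so the bijection in Lemma~\ref{lmStep} is classical; we prove it by a continuity argument in the spirit of Meinsma~\cite{Mei}. Evaluating a resultant along a three-term recurrence is a device of Schur (see~\cite[Sect.~6.71]{Sze}, and compare~\cite[Lemma~2.7]{DE}). Related changes of variables appear in Anderson~\cite{And} and Forrester--Rains~\cite{FR}. The phase argument in Proposition~\ref{prConf} is that of~\cite[Sect.~2]{KT}.

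\section{Preliminaries}

Throughout, $\beta>0$, $\gamma:=\beta/2$, and $\bbC_+:=\{z:\im z>0\}$.

\subsection{Gaussian and Laguerre $\beta$-ensembles}

By an $n\times n$ Jacobi matrix we mean a real symmetric tridiagonal matrix with diagonal entries $b_1,\ldots,b_n\in\bbR$ and off-diagonal entries $a_1,\ldots,a_{n-1}>0$. Recall that the $\chi^2_{2s}$ law has density $x^{s-1}e^{-x/2}/(2^s\Gamma(s))$ on $(0,\infty)$.

\begin{definition}
The ensemble $G\beta E_n$ is the random $n\times n$ Jacobi matrix with independent entries $b_j\sim N(0,1)$ and $a_j$, where $2a_j^2\sim\chi^2_{\beta(n-j)}$.
\end{definition}

\begin{definition}\label{defL}
For integers $m,n\ge1$, put $N=\min(n,m+1)$. The ensemble $L\beta E_{(m,n)}$ is $B^*B$, where the $n\times n$ matrix $B$ has independent positive entries
\begin{align*}
B_{jj}&=\sqrt{u_j}, & u_j&\sim\chi^2_{\beta(m-j+1)}, & &1\le j\le \min(m,n),\\
B_{j,j+1}&=\sqrt{v_j}, & v_j&\sim\chi^2_{\beta(n-j)}, & &1\le j\le N-1,
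\end{align*}
and all its other entries are zero.
\end{definition}

If $m\ge n$, then $B^*B$ is a positive definite Jacobi matrix. If $m<n$, it is the direct sum of a singular positive semi-definite $N\times N$ Jacobi matrix and a zero block of size $n-N$.

\subsection{Polynomials and changes of variables}\label{ssPoly}

For a polynomial $\Phi$, we form $\bar\Phi$, $\re\Phi$ and $\im\Phi$ coefficient by coefficient. Monic polynomials of degree $n$ are identified with $\bbR^{2n}$ through their non-leading coefficients, and $d\Phi$ is the Lebesgue measure. Let $\calH_n$ be the open set of those with all zeros in $\bbC_+$; in particular $\calH_0=\{1\}$. For monic $f$ and $g$ put
$$
[f,g]:=\prod_{w:\,f(w)=0}|g(w)|,
$$
counting multiplicities. This is the product of all distances between a zero of $f$ and a zero of $g$, so $[f,g]=[g,f]$.

Jacobians are taken in absolute value. When $\xi$ is a smooth function of $\eta$, the equation $p\,d\xi=q\,d\eta$ means $p\,|\det(\partial\xi/\partial\eta)|=q$. For example, for $\Phi=\prod_{j=1}^n(z-z_j)$ we have the standard formula
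\begin{equation}\label{vdm}
d\Phi=\prod_{j<k}|z_j-z_k|^2\,d^2z_1\ldots d^2z_n .
\end{equation}
Indeed, the value of $\partial\Phi/\partial z_j$ at $z_k$ is $-\delta_{jk}\Phi'(z_j)$. So the Vandermonde matrix times the complex Jacobian matrix is diagonal, and the complex Jacobian is $\prod_{j<k}|z_j-z_k|$. The real one is its square.

Random eigenvalues are always listed in uniformly random order. In each case below, the matrix parameters are smooth functions of the eigenvalues, so the null set of configurations with a repeated point is mapped to a null set. Elsewhere, $n$ eigenvalues have $n!$ orderings, and the change of variables formula acquires the factor $1/n!$.

\section{Rank one perturbations}

Let $\mathbf e_1$ be the first standard basis vector. For $l>0$ we write
\begin{equation}\label{model}
\calJ_l:=\calJ+il\,\mathbf e_1\mathbf e_1^* .
\end{equation}

\begin{remark}
This is the model for~\eqref{eff} from~\cite[Thm~1]{Koz}. If $H$ is a Gaussian or Wishart matrix with $\beta=1,2,4$, invariance allows us to take $\Gamma=l\,\mathbf e_1\mathbf e_1^*$ with $l=\|\Gamma\|_{HS}$. The Householder reduction of~\cite{DE} conjugates $H$ to $G\beta E_n$ or $L\beta E_{(m,n)}$ by a unitary fixing $\mathbf e_1$, and hence conjugates~\eqref{eff} to~\eqref{model}. The theorems below concern~\eqref{model} itself, and their proofs do not use this remark.
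\end{remark}

We begin with a single step of the division algorithm.

\begin{lemma}\label{lmStep}
For $n\ge1$, the map
$$
(b,c,\Psi)\mapsto\Phi=(z-b-ic)\re\Psi+\im\Psi
$$
has the following properties.
\begin{itemize}
\item[(i)] It is a bijection from $\bbR\times(0,\infty)\times\calH_{n-1}$ onto $\calH_n$.
\item[(ii)] $d\Phi=c^{n-1}\,db\,dc\,d\Psi$.
\item[(iii)] $[\Phi,\bar\Phi]=2c^n\,[\Psi,\bar\Psi]$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Psi=R+iS$ with $R$ and $S$ real, so that $R$ is monic of degree $n-1$ and $S$ has lower degree. Then
\begin{equation}\label{division}
\im\Phi=-cR,\qquad \re\Phi=(z-b)R+S .
\end{equation}

(i) If $\Phi\in\calH_n$ has zeros $z_j$, then $-\im\Phi$ has degree $n-1$ and leading coefficient $\sum\im z_j>0$. So the first equation in~\eqref{division} has a unique solution $c>0$, $R$. By division with remainder, the second has a unique solution $b$, $S$.

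It remains to show, for $\zeta=b+ic\in\bbC_+$ and monic $\Psi$ of degree $n-1$, that $\Phi\in\calH_n$ if and only if $\Psi\in\calH_{n-1}$. Under either assumption $R$ and $S$ have no common real zero, since it would be a zero of both $\Phi$ and $\Psi$. For $0\le t\le1$, the polynomial $(1-t)\Phi+t(z-\zeta)\Psi$ is monic of degree $n$, and its value at $x\in\bbR$ is
$$
(x-\zeta)\Big(R(x)+\Big(\frac{1-t}{x-\zeta}+it\Big)S(x)\Big).
$$
This is not zero, because the coefficient of $S(x)$ lies in $\bbC_+$. Thus no zero meets $\bbR$ as $t$ varies, and $\Phi$ has as many zeros in $\bbC_+$ as $(z-\zeta)\Psi$.

(ii) In~\eqref{division}, $\im\Phi$ depends only on $(c,R)$, with triangular Jacobian matrix whose diagonal is $-1,-c,\ldots,-c$. For fixed $R$, the Jacobian matrix of $(b,S)\mapsto\re\Phi$ is triangular with diagonal $-1,1,\ldots,1$. Both matrices are $n\times n$.

(iii) We have $\bar\Phi=2icR$ at the zeros of $\Phi$, $\Psi=i\Phi$ at the zeros of $R$, and $\bar\Psi=2R$ at the zeros of $\Psi$. Using these in turn, together with the symmetry of the bracket,
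\[
[\Phi,\bar\Phi]=(2c)^n[\Phi,R]=(2c)^n[\Psi,R]=(2c)^n\,2^{-(n-1)}[\Psi,\bar\Psi].\qedhere
\]
\end{proof}

For an $n\times n$ Jacobi matrix $\calJ$, we parametrize $\calJ_l$ by $b_1,\ldots,b_n$ and
$$
c_0:=l,\qquad c_j:=a_j^2\quad(1\le j\le n-1).
$$
From now on $db\,dc$ stands for $db_1\ldots db_n\,dc_0\ldots dc_{n-1}$. Let $z_1,\ldots,z_n$ be the eigenvalues of $\calJ_l$, and put
\begin{equation}\label{W}
W_n:=\prod_{j,k=1}^n|z_j-\bar z_k|^{\gamma-1}\prod_{1\le j<k\le n}|z_j-z_k|^2 .
\end{equation}
Since $\calJ$ is real and the determinant is linear in the first row,
\begin{equation}\label{traces}
l=\sum_{j=1}^n\im z_j,\qquad \tr\calJ=\sum_{j=1}^n\re z_j,\qquad
\det(\calJ-x)=\re\prod_{j=1}^n(z_j-x)\quad(x\in\bbR).
\end{equation}

\begin{proposition}\label{prMain}
The map $(b,c)\mapsto\det(z-\calJ_l)$ is a diffeomorphism from $\bbR^n\times(0,\infty)^n$ onto $\calH_n$. Thus $(b,c)$ is a smooth function of $(z_1,\ldots,z_n)\in(\bbC_+)^n$. It satisfies
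\begin{equation}\label{main}
\prod_{j=1}^{n-1}c_j^{\gamma(n-j)-1}\,db\,dc
=\frac{W_n}{2^{n(\gamma-1)}\,l^{\gamma n-1}}\,d^2z_1\ldots d^2z_n .
\end{equation}
\end{proposition}

\begin{proof}
Let $P_j$ be the monic characteristic polynomial of $\calJ$ with its first $j$ rows and columns deleted, with $P_n=1$. Put $\Phi_j=P_j-ic_jP_{j+1}$ for $0\le j\le n-1$, and $\Phi_n=1$. Expansion along the first row gives $\Phi_0=\det(z-\calJ_l)$ and $P_j=(z-b_{j+1})P_{j+1}-c_{j+1}P_{j+2}$, where the last term is absent for $j=n-1$. Therefore
$$
\Phi_j=(z-b_{j+1}-ic_j)\re\Phi_{j+1}+\im\Phi_{j+1},\qquad \deg\Phi_j=n-j .
$$
Applying Lemma~\ref{lmStep} $n$ times, we see that our map is a smooth bijection onto $\calH_n$ with nonzero Jacobian and, by~\eqref{vdm}, that
$$
\prod_{j=0}^{n-1}c_j^{n-j-1}\,db\,dc=\prod_{j<k}|z_j-z_k|^2\,d^2z_1\ldots d^2z_n,
\qquad
\prod_{j=0}^{n-1}c_j^{n-j}=2^{-n}\prod_{j,k=1}^n|z_j-\bar z_k| .
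$$
Multiply the first identity by the second raised to the power $\gamma-1$, and divide by $c_0^{\gamma n-1}$.
\end{proof}

\section{Joint eigenvalue distribution}

In both theorems, $l$ is independent of $\calJ$ and has an arbitrary probability density $F$ on $(0,\infty)$. In the formulas for the eigenvalue densities, $l$ denotes $\sum_j\im z_j$, and $W_n$ is given by~\eqref{W}.

\subsection{Perturbations of Gaussian $\beta$-ensembles}

\begin{theorem}[Kozhan~\cite{Koz}]\label{thmG}
If $\calJ$ is $G\beta E_n$, then the law of the eigenvalues of $\calJ_l$ is the measure
\begin{equation}\label{densG}
\frac1{h_{\beta,n}}\,e^{-\frac12\sum_{j}(\re z_j)^2-\sum_{j<k}(\im z_j)(\im z_k)}\;W_n\,\frac{F(l)}{l^{\gamma n-1}}\,d^2z_1\ldots d^2z_n
\end{equation}
on $(\bbC_+)^n$, where
$$
h_{\beta,n}=n!\,2^{n(\gamma-1)}K_G,\qquad K_G=(2\pi)^{n/2}\prod_{j=1}^{n-1}\Gamma(\gamma j).
$$
\end{theorem}

\begin{remark}
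Since $\Gamma(1+\gamma j)/\Gamma(1+\gamma)=j\,\Gamma(\gamma j)/\Gamma(\gamma)$, the product $g_{\beta,n}c_{\beta,n}$ in~\cite{Koz} equals $n!\,K_G$. So the two normalizations agree.
\end{remark}

\begin{proof}
We have $\tr\calJ^2=\sum_{j=1}^n b_j^2+2\sum_{j=1}^{n-1}c_j$. So, by definition of the ensemble, the law of $(b,c)$ is
$$
K_G^{-1}\,e^{-\frac12\tr\calJ^2}F(l)\prod_{j=1}^{n-1}c_j^{\gamma(n-j)-1}\,db\,dc .
$$
Taking real parts in $\sum z_j^2=\tr\calJ_l^2=\tr\calJ^2+2ilb_1-l^2$ and using~\eqref{traces}, we get
$$
\tr\calJ^2=\sum_j(\re z_j)^2+2\sum_{j<k}(\im z_j)(\im z_k).
$$
Now substitute~\eqref{main} and divide by $n!$.
\end{proof}

\subsection{Perturbations of Laguerre $\beta$-ensembles}

We first express positivity of $\calJ$ through the eigenvalues of $\calJ_l$. Taking $\Arg z\in(0,\pi)$ on $\bbC_+$, let
\begin{align*}
\Omega_N&=\Big\{(z_j)_{j=1}^N\in(\bbC_+)^N:\ \sum_{j=1}^N\Arg z_j<\tfrac\pi2\Big\},\\
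\Sigma_N&=\Big\{(z_j)_{j=1}^N\in(\bbC_+)^N:\ \sum_{j=1}^N\Arg z_j=\tfrac\pi2\Big\}.
\end{align*}

\begin{proposition}[\cite{Koz,KT}]\label{prConf}
Let $\calJ$ be an $N\times N$ Jacobi matrix and $l>0$. The smallest eigenvalue of $\calJ$ is positive if and only if the eigenvalues of $\calJ_l$ form a point of $\Omega_N$. It is zero if and only if they form a point of $\Sigma_N$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prMain}, all $z_j$ lie in $\bbC_+$. Hence $\varphi(x)=\sum_j\Arg(z_j-x)$ increases continuously and strictly from $0$ to $N\pi$ as $x$ runs through $\bbR$. By~\eqref{traces}, $\det(\calJ-x)=\cos\varphi(x)\prod_j|z_j-x|$. So the smallest eigenvalue of $\calJ$ is the solution of $\varphi(x)=\pi/2$, and it has the sign of $\pi/2-\varphi(0)$.
\end{proof}

Next we pass to the variables of Definition~\ref{defL}, with the determinant as the last coordinate. We write $du\,dv=\prod_{j=1}^{N-1}du_j\,dv_j$ and $v_0=0$.

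\begin{lemma}\label{lmChol}
The relations
$$
b_j=u_j+v_{j-1}\quad(1\le j\le N),\qquad c_j=u_jv_j\quad(1\le j\le N-1),\qquad D=u_1\cdots u_N
$$
define smooth coordinates $(u_1,v_1,\ldots,u_{N-1},v_{N-1},D)$, with range $(0,\infty)^{2N-2}\times\bbR$, on an open set of $N\times N$ Jacobi matrices that contains all the positive semi-definite ones. On this set $D=\det\calJ$, the condition $\calJ\ge0$ is equivalent to $D\ge0$, and
\begin{equation}\label{chol}
db\,dc=du\,dv\,dl\,dD .
\end{equation}
\end{lemma}

\begin{proof}
The leading principal minors of $\calJ$ satisfy $D_0=1$, $D_1=b_1$ and $D_k=b_kD_{k-1}-c_{k-1}D_{k-2}$. So the relations give $D_k=u_1\cdots u_k$, and on the open set $\{D_1,\ldots,D_{N-1}>0\}$ they are inverted by $u_k=D_k/D_{k-1}$, $v_k=c_k/u_k$.

A nonzero null vector of a Jacobi matrix has nonzero last entry, as one sees by reading the rows from the bottom. So if $\calJ\ge0$, its proper leading blocks are positive definite, $\calJ$ lies in our set, and $D\ge0$. Conversely, if $D\ge0$, then $\calJ=B^*B$ for the upper bidiagonal $B$ with entries $\sqrt{u_j}$, $\sqrt{v_j}$.

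Finally, the Jacobian matrix of $(b_1,c_1,\ldots,b_{N-1},c_{N-1},b_N)$ in these coordinates is triangular, with diagonal $1,u_1,\ldots,1,u_{N-1},(u_1\cdots u_{N-1})^{-1}$. This proves~\eqref{chol}.
\end{proof}

\begin{theorem}[Kozhan~\cite{Koz}]\label{thmL}
Let $\calJ$ be $L\beta E_{(m,n)}$, let $N=\min(n,m+1)$, and put
$$
Z=N!\,2^{N(\gamma-1)}K_L,\qquad
K_L=2^{\gamma mn}\prod_{j=1}^{\min(m,n)}\Gamma(\gamma(m-j+1))\prod_{j=1}^{N-1}\Gamma(\gamma(n-j)).
$$

(i) For $m\ge n$, the law of the eigenvalues of $\calJ_l$ is the measure
\begin{equation}\label{densL1}
\frac1Z\,e^{-\frac12\sum_j\re z_j}\Big(\re\prod_{j=1}^nz_j\Big)^{\gamma(m-n+1)-1}\,W_n\,\frac{F(l)}{l^{\gamma n-1}}\,d^2z_1\ldots d^2z_n
\end{equation}
on $\Omega_n$.

(ii) For $m\le n-1$, exactly $n-m-1$ eigenvalues of $\calJ_l$ are zero. The law of the others, $z_j=r_je^{i\theta_j}$ with $1\le j\le m+1$, is the measure
\begin{equation}\label{densL2}
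\frac1Z\,e^{-\frac12\sum_j\re z_j}\Big(\prod_{j=1}^{m+1}|z_j|\Big)^{\gamma(n-m-1)}\,W_{m+1}\,\frac{F(l)}{l^{\gamma n-1}}\,dr_1\ldots dr_{m+1}\,d\theta_1\ldots d\theta_m
\end{equation}
on $\Sigma_{m+1}$.
\end{theorem}

\begin{remark}
In the notation of~\cite{Koz}, the exponent $\gamma(m-n+1)-1$ is $\beta a/2$. The identity in the previous remark gives $l_{\beta,n,a}c_{\beta,n}=n!\,K_L$ in case~(i) and $l_{\beta,m,a}d_{\beta,m,n}=m!\,K_L$ in case~(ii). Thus $Z$ is the constant called $q_{\beta,n,a}$, respectively $t_{\beta,m,n}$, in that paper.
\end{remark}

\begin{proof}
The constant $K_L$ is the product of the normalizations of the $\chi^2$ laws in Definition~\ref{defL}, and the sum of all the $u_j$ and $v_j$ is $\tr\calJ$. If $m<n$, we discard the zero block of $\calJ$, which the perturbation does not affect, and set $u_N=0$. In both cases $\calJ$ is now the $N\times N$ matrix of Lemma~\ref{lmChol}, with $D>0$ in case~(i) and $D=0$ in case~(ii). By that lemma and Propositions~\ref{prMain} and~\ref{prConf}, these two parameter domains correspond bijectively, up to the order of the $z_j$, to $\Omega_N$ and $\Sigma_N$.

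(i) Here $N=n$, and the law of the parameters is
$$
K_L^{-1}e^{-\frac12\tr\calJ}F(l)\prod_{j=1}^nu_j^{\gamma(m-j+1)-1}\prod_{j=1}^{n-1}v_j^{\gamma(n-j)-1}\,du\,dv\,dl\,du_n .
$$
Since $\partial D/\partial u_n=u_1\cdots u_{n-1}$, equation~\eqref{chol} turns this into
$$
K_L^{-1}e^{-\frac12\tr\calJ}F(l)\,D^{\gamma(m-n+1)-1}\prod_{j=1}^{n-1}c_j^{\gamma(n-j)-1}\,db\,dc .
$$
Substituting~\eqref{main} and~\eqref{traces} and dividing by $n!$ gives~\eqref{densL1}.

(ii) Here $N=m+1$. Using $c_j=u_jv_j$, the law of the parameters is
\begin{equation}\label{lawSing}
K_L^{-1}e^{-\frac12\tr\calJ}F(l)\,(v_1\cdots v_m)^{\gamma(n-N)}\prod_{j=1}^{N-1}c_j^{\gamma(N-j)-1}\,du\,dv\,dl .
\end{equation}
Deleting the first row and column of $\calJ$ leaves $C^*C$, where $C=(B_{j,k+1})_{j,k=1}^m$ is triangular with diagonal entries $\sqrt{v_j}$. Since $\det\calJ=0$, it follows that
\begin{equation}\label{prodV}
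z_1\cdots z_N=\det\calJ_l=il\,v_1\cdots v_m .
\end{equation}

It remains to restrict~\eqref{main} to $D=0$. Write $r=(r_1,\ldots,r_N)$ and $\theta=(\theta_1,\ldots,\theta_m)$. By~\eqref{traces}, $D=r_1\cdots r_N\cos(\theta_1+\ldots+\theta_N)$, so $\partial D/\partial\theta_N=-r_1\cdots r_N$ on $\Sigma_N$. Hence $(r,\theta,D)$ are local coordinates near each point of $\Sigma_N$, and at such a point
$$
d^2z_1\ldots d^2z_N=r_1\cdots r_N\,dr\,d\theta\,d\theta_N=dr\,d\theta\,dD .
$$
By~\eqref{chol}, the identity~\eqref{main} for $N\times N$ matrices therefore reads, at points of $\Sigma_N$,
$$
\prod_{j=1}^{N-1}c_j^{\gamma(N-j)-1}\,du\,dv\,dl\,dD=\frac{W_N}{2^{N(\gamma-1)}\,l^{\gamma N-1}}\,dr\,d\theta\,dD .
$$
The map $(r,\theta,D)\mapsto(u,v,l,D)$ preserves the last coordinate, so its Jacobian at $D=0$ equals the Jacobian of its restriction $(r,\theta)\mapsto(u,v,l)$ to $D=0$. In other words, $dD$ may be cancelled from both sides. Substituting the result, together with~\eqref{prodV} and~\eqref{traces}, into~\eqref{lawSing} and dividing by $N!$ gives~\eqref{densL2}.
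\end{proof}

\begin{thebibliography}{Koz17}

\bibitem[AK21]{AK21}
G.~Alpan and R.~Kozhan, \emph{Hermitian and non-Hermitian perturbations of chiral Gaussian $\beta$-ensembles}, arXiv:2109.13982.

\bibitem[AK23]{AK23}
G.~Alpan and R.~Kozhan, \emph{Multiplicative non-Hermitian perturbations of classical $\beta$-ensembles}, arXiv:2308.06627.

\bibitem[And91]{And}
G.~W. Anderson, \emph{A short proof of Selberg's generalized beta formula}, Forum Math. \textbf{3} (1991), 415--417.

\bibitem[AT06]{AT}
Yu.~Arlinski{\u\i} and E.~Tsekanovski{\u\i}, \emph{Non-self-adjoint Jacobi matrices with a rank-one imaginary part}, J. Funct. Anal. \textbf{241} (2006), 383--438.

\bibitem[DE02]{DE}
I.~Dumitriu and A.~Edelman, \emph{Matrix models for beta ensembles}, J. Math. Phys. \textbf{43} (2002), 5830--5847.

\bibitem[FK99]{FK}
Y.~V. Fyodorov and B.~A. Khoruzhenko, \emph{Systematic analytical approach to correlation functions of resonances in quantum chaotic scattering}, Phys. Rev. Lett. \textbf{83} (1999), 65--68.

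\bibitem[For22]{For}
P.~J. Forrester, \emph{Rank $1$ perturbations in random matrix theory --- a review of exact results}, arXiv:2201.00324.

\bibitem[FR05]{FR}
P.~J. Forrester and E.~M. Rains, \emph{Jacobians and rank 1 perturbations relating to unitary Hessenberg matrices}, arXiv:math/0505552.

\bibitem[Fra46]{Fra}
E.~Frank, \emph{On the zeros of polynomials with complex coefficients}, Bull. Amer. Math. Soc. \textbf{52} (1946), 144--157.

\bibitem[KK17]{KK}
R.~Killip and R.~Kozhan, \emph{Matrix models and eigenvalue statistics for truncations of classical ensembles of random unitary matrices}, Comm. Math. Phys. \textbf{349} (2017), 991--1027; arXiv:1501.05160.

\bibitem[Koz17]{Koz}
R.~Kozhan, \emph{Rank one non-Hermitian perturbations of Hermitian $\beta$-ensembles of random matrices}, J. Stat. Phys. \textbf{168} (2017), 92--108. Numbering and notation refer to the 2015 preprint, arXiv:1510.04456.

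\bibitem[KT23]{KT}
R.~Kozhan and M.~Tyaglov, \emph{A generalized Hermite--Biehler theorem and non-Hermitian perturbations of Jacobi matrices}, arXiv:2302.07018.

\bibitem[Mei95]{Mei}
G.~Meinsma, \emph{Elementary proof of the Routh--Hurwitz test}, Systems Control Lett. \textbf{25} (1995), 237--242.

\bibitem[S\v{S}98]{SS}
H.-J. St\"ockmann and P.~\v{S}eba, \emph{The joint energy distribution function for the Hamiltonian $H=H_0-iWW^+$ for the one-channel case}, J. Phys. A \textbf{31} (1998), 3439--3448.

\bibitem[SZ89]{SZ}
V.~V. Sokolov and V.~G. Zelevinsky, \emph{Dynamics and statistics of unstable quantum states}, Nuclear Phys. A \textbf{504} (1989), 562--588.

\bibitem[Sze75]{Sze}
G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ., vol.~23, Providence, RI, 1975.

\bibitem[Ull69]{Ull}
N.~Ullah, \emph{On a generalized distribution of the poles of the unitary collision matrix}, J. Math. Phys. \textbf{10} (1969), 2099--2103.

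\bibitem[Wal45]{Wall}
H.~S. Wall, \emph{Polynomials whose zeros have negative real parts}, Amer. Math. Monthly \textbf{52} (1945), 308--314.

\end{thebibliography}

\end{document}
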